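# Single-mode delay time statistics of a chaotic cavity with an arbitrary number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the joint distribution of the intensity and the phase derivative $\phi'=d\phi/d\omega$ of a scattering amplitude of a lossless chaotic cavity, exactly and for any number $N$ of modes. This distribution was known only for $N=1,2$ and $N\to\infty$. One formula covers the unitary and symplectic ensembles and reflection in the orthogonal ensemble, and gives the probability of a negative delay in closed form. Transmission with time-reversal symmetry requires a separate solution. The known suppression of negative delays in transmission for $N=2$ turns out to be reversed: for every $N\ge3$, large negative delays are more likely in transmission than in reflection. The tails decay as $|\phi'|^{-3}$, with an extra logarithm in two exceptional cases. We also determine when negative delays occur for arbitrary tunnel barriers.

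## I. Introduction

A narrow-band pulse that enters a cavity in one mode and is detected in a given outgoing mode is delayed by the frequency derivative $\phi'$ of the phase of the scattering amplitude. This single-mode delay time was studied for random media by Genack and collaborators [1–3]. Unlike the Wigner–Smith delay times it can be negative, and it is large wherever the amplitude nearly vanishes.

For a chaotic cavity with $N$ modes, van Bemmel, Schomerus, and Beenakker [4] obtained the distribution $P(\phi')$ for $N=1,2$ and for $N\to\infty$, starting from the known distribution of the Wigner–Smith matrix [5]. They found that for $N=2$, with time-reversal symmetry, negative delays occur in reflection but not in transmission. Exact results for the Wigner–Smith matrix have since been extended to its diagonal blocks [6], to non-ideal contacts [7], and to absorption [8]; see Ref. [9] for a review. For single amplitudes, Shaibe, Erb, and Anlage [10] measured inverse cubic tails in absorbing microwave systems. They noted that the arguments based on poles and zeros [11], which explain such tails for other delay times, were not available for transmission. To our knowledge, $P(\phi')$ has not been calculated for any finite $N\ge3$.

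Here we solve the problem for all $N$. The method is to leave the time-delay matrix undiagonalized, because a scattering amplitude probes only one or two of its columns. The joint distributions of intensity and delay time are Eqs. (14) and (21). From them follow the probability of a negative delay and the tails, including their coefficients. The same method gives results for non-ideal coupling.

## II. Formulation of the problem

The cavity is lossless and is coupled ideally to $N\ge2$ modes. (Barriers are added in Sec. VII.) The symmetry index is $\beta=1$ with time-reversal symmetry and $\beta=2$ without it. We also include $\beta=4$, in which case $N$ and the level spacing $\Delta$ refer to Kramers pairs. As in Ref. [4] we set $2\pi/\Delta=1$. For incident mode $m$ and detected mode $n$,

$$S_{nm}=\sqrt I\,e^{i\phi},\qquad \phi'=\mathrm{Re}\,\frac{-iS'_{nm}}{S_{nm}},\tag{1}$$

where the prime denotes $d/d\omega$.

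Our input is the result of Brouwer, Frahm, and Beenakker [5]. The matrix $S$ is distributed according to the circular ensemble. It is independent of $W=(-iS^{-1/2}S'S^{-1/2})^{-1}$, which has the density

$$P(W)\propto(\det W)^{\beta N/2}\exp(-\tfrac12\beta\,\mathrm{tr}\,W)\tag{2}$$

on the positive definite $N\times N$ matrices. These are real, complex, or quaternion for $\beta=1,2,4$. Since Eq. (2) is rotationally invariant, we may write

$$S=V^{\rm T}U,\qquad -iS'=V^{\rm T}\tau U,\qquad \tau=W^{-1},\tag{3}$$

with $\tau$ independent of $U$ and $V$. The matrix $U$ is uniformly distributed in the unitary group. For $\beta=1$ one has $V=U$, and for $\beta=2$ the matrix $V$ is an independent copy of $U$. For $\beta=4$, $U$ is $2N\times2N$ and $V=ZUZ^{-1}$, with $Z=1\otimes i\sigma_y$. The spin-flip reflection amplitude then vanishes identically, and we exclude it.

Let $u$ be column $m$ of $U$ and $v$ column $n$ of $V$. Then

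$$S_{nm}=v^{\rm T}u,\qquad \phi'=I^{-1/2}\,\mathrm{Re}\,(e^{-i\phi}\,v^{\rm T}\tau u).\tag{4}$$

We distinguish two cases:

- (i) $\beta=2$ or $4$, or $\beta=1$ with $n=m$;
- (ii) $\beta=1$ with $n\ne m$.

The symbol $\doteq$ means equality in distribution. We write $G_s$ for a variable with density $x^{s-1}e^{-x}/\Gamma(s)$, and $\xi$ for a real Gaussian variable with mean zero and variance $\frac12$. Variables introduced separately are independent. Two combinations of $\beta$ and $N$ will recur,

$$a=\tfrac12\beta(N-1),\qquad b=\tfrac12\beta(N+1)+1,\qquad a+b=\beta N+1.\tag{5}$$

Finally, let $\zeta=\xi/\sqrt{G_1}$. It is distributed as the real part of the ratio of two independent standard complex Gaussians, and

$$\mathrm{Prob}(\zeta>y)=\tfrac12\big[1-y(1+y^2)^{-1/2}\big].\tag{6}$$

The density of $\mu+d\zeta$, for fixed center $\mu$ and width $d$, is

$$K(\phi';\mu,d)=\tfrac12d^2\big[d^2+(\phi'-\mu)^2\big]^{-3/2}.\tag{7}$$

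This is the distribution found for diffusive media [2,3]. We will see that at every finite $N$ the distribution $P(\phi')$ is an average of $K$ over $\mu$ and $d$.

## III. Columns of the time-delay matrix

We need the distribution of the first $k$ columns of $\tau$. It follows from a block decomposition that is standard in multivariate statistics [12]. The diagonal block was obtained in the present context in Ref. [6].

Label the first $k$ indices by $\parallel$ and the others by $\perp$. Define a $k\times k$ matrix $\gamma$ and an $(N-k)\times k$ matrix $Y$ by

$$W_{\perp\parallel}=-W_{\perp\perp}Y,\qquad W_{\parallel\parallel}=\gamma+Y^\dagger W_{\perp\perp}Y.$$

The equation $W\tau=1$ then gives

$$\tau_{\parallel\parallel}=\gamma^{-1},\qquad\tau_{\perp\parallel}=Y\gamma^{-1}.\tag{8}$$

The Jacobian of the change of variables is $(\det W_{\perp\perp})^{\beta k}$. Moreover,

$$\det W=\det\gamma\,\det W_{\perp\perp},\qquad \mathrm{tr}\,W=\mathrm{tr}\,\gamma+\mathrm{tr}\,W_{\perp\perp}(1+YY^\dagger).$$

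Rescaling $W_{\perp\perp}$ by $(1+YY^\dagger)^{1/2}$ on both sides and integrating over it, we find that $\gamma$ and $Y$ are independent, with

$$P(\gamma)\propto(\det\gamma)^{\beta N/2}e^{-\beta\,\mathrm{tr}\,\gamma/2},\qquad P(Y)\propto\det(1+Y^\dagger Y)^{-\beta N-1-\beta(k-1)/2}.\tag{9}$$

For $k=1$, $\gamma$ is a number, with normalized density

$$p(\gamma)=\frac{(\beta/2)^{\beta N/2+1}}{\Gamma(\beta N/2+1)}\,\gamma^{\beta N/2}e^{-\beta\gamma/2}.\tag{10}$$

Its moments include $\langle\gamma^{-1}\rangle=1/N$ and, for $\beta N>2$, $\langle\gamma^{-2}\rangle=1/[N(N-2/\beta)]$. The vector $Y$ has $2a$ real components and the isotropic density $\propto(1+|Y|^2)^{-a-b}$. It is therefore a Gaussian vector divided by $\sqrt{G_b}$. Any one real component $\eta\doteq\xi/\sqrt{G_b}$ has the density

$$q(\eta)=\frac{\Gamma(b+\frac12)}{\sqrt\pi\,\Gamma(b)}\,(1+\eta^2)^{-b-1/2}.\tag{11}$$

Now take two fixed vectors $x,y$, real if $\beta=1$. For $\beta=4$, assume that $x$ is orthogonal to the Kramers partner $Zy^*$ of $y$. We rotate $y$ onto the first axis, so that $x^\dagger\tau y=\gamma^{-1}(x^\dagger y+|y|\,x_\perp^\dagger Y)$. By the isotropy of $Y$,

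$$\mathrm{Re}\,x^\dagger\tau y\doteq\frac1\gamma\Big[\mathrm{Re}\,x^\dagger y+\eta\sqrt{|x|^2|y|^2-|x^\dagger y|^2}\Big].\tag{12}$$

## IV. Reflection, or absence of orthogonal symmetry

We first treat case (i), keeping $U$ and $V$ fixed.

For $\beta=2,4$ we apply Eq. (12) to $x=e^{i\phi}v^*$ and $y=u$. For $\beta=4$ the required orthogonality holds because two different columns of $U$ are orthogonal.

For $\beta=1$ and $n=m$ we write $e^{-i\phi/2}u=u_1+iu_2$, with real vectors $u_1,u_2$. Because $\tau$ is real and symmetric,

$$\mathrm{Re}\,(e^{-i\phi}u^{\rm T}\tau u)=(u_1+u_2)^{\rm T}\tau\,(u_1-u_2).$$

We can therefore take $x=u_1+u_2$ and $y=u_1-u_2$. These vectors satisfy $x\cdot y=\mathrm{Re}\,(e^{-i\phi}u^{\rm T}u)$ and $|x|^2|y|^2-(x\cdot y)^2=|u|^4-|u^{\rm T}u|^2$.

In all three ensembles, Eqs. (4) and (12) now give the same result,

$$\phi'\doteq\frac1\gamma\left(1+\eta\sqrt{\frac{1-I}{I}}\right),\tag{13}$$

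where $\gamma$ and $\eta$ are independent of each other and of $S$.

The intensity has the known density $P(I)=a(1-I)^{a-1}$ [13]. For $\beta=2,4$ this follows because $v^*$ is a uniformly distributed unit vector in a complex space of dimension $a+1$ that contains $u$. For $\beta=1$, the Gram matrix of $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ is a Wishart matrix constrained to unit trace. Its density is proportional to its determinant $(1-I)/4$ raised to the power $(N-3)/2$, and its two free entries are linear coordinates for $u^{\rm T}u$.

Combining $P(I)$ with Eqs. (10), (11), and (13), we arrive at the joint distribution for $0<I<1$,

$$\boxed{P(I,\phi')=\frac{a\,\Gamma(b+\frac12)}{\sqrt\pi\,\Gamma(b)}\,I^{1/2}(1-I)^{\beta N}\int_0^\infty\!\frac{\gamma\,p(\gamma)\,d\gamma}{\big[1-I\gamma\phi'(2-\gamma\phi')\big]^{b+1/2}}.}\tag{14}$$

The integral over $I$ is Euler's integral for the hypergeometric function,

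$$P(\phi')=\frac{a\,\Gamma(b+\frac12)\Gamma(\beta N+1)}{2\,\Gamma(b)\Gamma(\beta N+\frac52)}\int_0^\infty\! d\gamma\,\gamma\,p(\gamma)\;{}_2F_1\!\left(\tfrac32,b+\tfrac12;\beta N+\tfrac52;\gamma\phi'(2-\gamma\phi')\right).\tag{15}$$

To relate this to the diffusive distribution (7), we substitute $(1-I)/I\doteq G_a/G_1$ and $\eta\doteq\xi/\sqrt{G_b}$ into Eq. (13) and regroup the factors:

$$\phi'\doteq\mu+d\zeta,\qquad \mu=1/\gamma,\qquad d=\sqrt B/\gamma,\qquad B=G_a/G_b.\tag{16}$$

By Eq. (6), the probability of a negative delay is

$$P_-=\tfrac12-\tfrac12\big\langle(1+d^2/\mu^2)^{-1/2}\big\rangle.\tag{17}$$

Here $d^2/\mu^2=B$, and $1/(1+B)$ has a beta distribution with parameters $b$ and $a$. Hence

$$\boxed{P_-=\frac12\left[1-\frac{\Gamma(b+\frac12)\,\Gamma(\beta N+1)}{\Gamma(b)\,\Gamma(\beta N+\frac32)}\right].}\tag{18}$$

For $\beta=2$ this equals $1/18$ at $N=2$ and $23/286$ at $N=3$. For reflection with $\beta=1$ it equals $\frac12-64/(45\pi)$ at $N=2$ and $1/14$ at $N=3$.

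## V. Transmission with orthogonal symmetry

In case (ii), $u$ and $v$ are orthogonal columns of the same unitary matrix. As in the large-$N$ calculations of Refs. [4,14], we average first over $v$. Here we retain the orthogonality constraint exactly.

Let $t=1-|S_{mm}|^2=1-|u^{\rm T}u|^2$ be the total transmission out of mode $m$. From Sec. IV, its density on $(0,1)$ is $\frac12(N-1)t^{(N-3)/2}$. A real rotation does not change the distribution of $\tau$, and the phase of $u$ does not affect $I$ or $\phi'$. We may therefore take

$$u=(c_1,ic_2,0,\dots,0),\qquad c_{1,2}^2=\tfrac12\big(1\pm\sqrt{1-t}\big).$$

The unit vector $f=(c_2,-ic_1,0,\dots,0)$ is orthogonal to $u$. Thus $v=v_0f+v_\perp$, where $v_\perp$ has components $3,\dots,N$ only. The pair $(v_0,v_\perp)$ is uniformly distributed on the unit sphere in $\mathbb C^{N-1}$, independently of $t$ and $\tau$.

Using Eq. (8) with $k=2$, we have

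$$v^{\rm T}u=\sqrt t\,v_0,\qquad v^{\rm T}\tau u=v_0\Big[\tfrac12\sqrt t\,(\tau_{11}+\tau_{22})-i\sqrt{1-t}\,\tau_{12}\Big]+v_\perp^{\rm T}Y\gamma^{-1}u_\parallel .$$

For $N=2$ the last term is absent and $\phi'=\frac12\mathrm{tr}\,\tau$, as in Ref. [4].

For $N\ge3$ the last term equals $\Lambda v_1$, where $\Lambda=|Y\gamma^{-1}u_\parallel|$ and $v_1$ is one complex coordinate of $v_\perp$. The term with $\tau_{12}$ drops out of the real part of the ratio in Eq. (1). What remains is

$$I=t|v_0|^2,\qquad\phi'=\mu+d\,\mathrm{Re}\,\frac{v_1}{v_0},\tag{19}$$

$$\mu=\tfrac12\mathrm{tr}\,\gamma^{-1},\qquad d^2=\frac{\Lambda^2}{t},\qquad\Lambda^2=\mathrm{tr}\,(F\gamma^{-1}D\gamma^{-1}).\tag{20}$$

We have defined $F=Y^{\rm T}Y$ and $D=\mathrm{diag}(c_1^2,c_2^2)$.

The three numbers $\mathrm{Re}\,v_0$, $\mathrm{Im}\,v_0$, and $w=\mathrm{Re}\,(v_1v_0^*)/|v_0|$ are distributed as three coordinates of a uniform unit vector in $\mathbb R^{2N-2}$. Their density is

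$$\frac{\Gamma(N-1)}{\pi^{3/2}\,\Gamma(N-\frac52)}\,(1-|v_0|^2-w^2)^{N-7/2}.$$

Substitution of $|v_0|^2=I/t$ and $w=\sqrt I(\phi'-\mu)/\Lambda$ gives

$$\boxed{P(I,\phi')=\frac{\Gamma(N-1)}{\sqrt\pi\,\Gamma(N-\frac52)}\left\langle\frac{\sqrt I}{t\Lambda}\left[1-\frac It-\frac{I(\phi'-\mu)^2}{\Lambda^2}\right]_+^{N-7/2}\right\rangle.}\tag{21}$$

The subscript $+$ sets the power to zero when the bracket is negative. Since $\mathrm{Re}\,(v_1/v_0)\doteq\zeta$, the marginal distribution is again

$$P(\phi')=\langle K(\phi';\mu,d)\rangle,\tag{22}$$

and Eq. (17) continues to hold.

The averages run over $t$ and two positive $2\times2$ real matrices, all three independent. By Eq. (9), for $N\ge4$,

$$P(t,\gamma,F)\propto t^{(N-3)/2}\,(\det\gamma)^{N/2}e^{-\mathrm{tr}\,\gamma/2}\,\frac{(\det F)^{(N-5)/2}}{\det(1+F)^{N+3/2}}.\tag{23}$$

For $N=3$ the matrix $F$ has rank one, and one averages instead over the two entries of $Y$, with density $\propto(1+|Y|^2)^{-9/2}$. Equation (21) is thus an explicit integral over at most seven variables, whatever the value of $N$.

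As a first application we compute the $1/N$ correction to $P_-$. We write $d^2/\mu^2=\mathrm{tr}\,FM$, with $M=\gamma^{-1}D\gamma^{-1}/(t\mu^2)$.

Integrating Eq. (9) over the second column of $Y$ leaves the density $\propto(1+|Y_1|^2)^{-N-1}$ for the first column. Hence $\langle F\rangle$ is $(N-2)/(N+2)$ times the unit matrix. The relative splitting $h=|\gamma_1-\gamma_2|/(\gamma_1+\gamma_2)$ of the eigenvalues of $\gamma$ has density $\propto h(1-h^2)^{N/2}$, so $\langle h^2\rangle=2/(N+4)$. The isotropy of $\gamma$ gives $\langle\mathrm{tr}\,M\rangle=\langle1+h^2\rangle\langle1/t\rangle$. Therefore, for $N\ge4$,

$$\langle d^2/\mu^2\rangle=\frac{N-2}{N+2}\cdot\frac{N+6}{N+4}\cdot\frac{N-1}{N-3}=1+O(N^{-2}).$$

For large $N$ one has $M=\frac12+O(N^{-1/2})$ and $\mathrm{tr}\,M=1+O(N^{-1})$. The leading fluctuation of $d^2/\mu^2$ is then that of $\frac12\mathrm{tr}\,F$. Near its maximum, Eq. (23) is proportional to $\exp[-\frac N8\mathrm{tr}(F-1)^2]$, so this fluctuation has variance $2/N$.

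Expanding Eq. (17) to second order in $d^2/\mu^2-1$, and Eq. (18) with Stirling's formula, we find

$$P_-=\frac12-\frac{1}{2\sqrt2}\Big(1+\frac\lambda N\Big)+o(N^{-1}),\qquad\lambda=\begin{cases}\frac12+\frac3{8\beta}&\text{in case (i)},\\[2pt] \frac3{16}&\text{in case (ii)}.\end{cases}\tag{24}$$

For $\beta=1$ and large $N$, a negative delay is thus more probable in transmission ($\lambda=\frac3{16}$) than in reflection ($\lambda=\frac78$). This is the opposite of the situation at $N=2$.

## VI. Large delay times

We describe the tails through the integrated distribution. The notation $P(\phi')\simeq C|\phi'|^{-3}$ means that $\mathrm{Prob}(\pm\phi'>X)$ is asymptotic to $C/(2X^2)$ as $X\to\infty$, for both signs. A factor $\ln|\phi'|$ is understood in the same way.

In both cases $\phi'\doteq\mu+d\zeta$. The center $\mu$ is a diagonal element of $\tau$, or the mean of two of them, so Eq. (10) implies

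$$\mathrm{Prob}(\mu>X)=O(X^{-1-\beta N/2}).\tag{25}$$

This is negligible compared with each of the tails found below. The tails are therefore those of $d\zeta$.

By Eq. (6), $\mathrm{Prob}(\zeta>y)\le1/(4y^2)$ for $y>0$, with asymptotic equality for $y\to\infty$. If $\langle d^2\rangle$ is finite, dominated convergence gives $C=\frac12\langle d^2\rangle$.

In case (i), $\langle d^2\rangle=\langle\gamma^{-2}\rangle\langle B\rangle$, with $\langle B\rangle=a/(b-1)=(N-1)/(N+1)$.

In case (ii), $\Lambda^2=\sum_{j\ge3}(c_1^2\tau_{j1}^2+c_2^2\tau_{j2}^2)$. By Eqs. (10) and (11), each off-diagonal element has mean square $\langle\gamma^{-2}\rangle\langle\eta^2\rangle=1/[N(N-2)(N+1)]$. Hence $\langle\Lambda^2\rangle=1/[N(N+1)]$ for any value of $t$, while $\langle1/t\rangle=(N-1)/(N-3)$.

Collecting these results,

$$\boxed{P(\phi')\simeq\frac{N-1}{2N(N+1)(N-N_0)}\,\frac1{|\phi'|^3},\qquad N_0=\begin{cases}2/\beta&\text{in case (i)},\\ 3&\text{in case (ii)},\end{cases}}\tag{26}$$

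for all $N>N_0$.

Two marginal cases have $N=N_0\ge2$, both with $\beta=1$. In each we will show that $\mathrm{Prob}(d>X)$ is asymptotic to $\kappa/X^2$ for some constant $\kappa$. This implies $P(\phi')\simeq\kappa|\phi'|^{-3}\ln|\phi'|$. Indeed, for small fixed $\epsilon$, the range $d>\epsilon X$ contributes only $O(X^{-2})$ to $\mathrm{Prob}(d\zeta>X)$. The range $d<\epsilon X$ contributes $\langle d^2\,\theta(\epsilon X-d)\rangle/(4X^2)$, up to a relative error of order $\epsilon^2$, and this is asymptotic to $\kappa\ln X/(2X^2)$.

For reflection with $N=2$, one has $\mathrm{Prob}(1/\gamma>X)\le1/(8X^2)$, with asymptotic equality. Thus $\kappa=\langle B\rangle/8=1/24$.

For transmission with $N=3$, the variable $t$ is uniform on $(0,1)$, and

$$X^2\,\mathrm{Prob}(d>X)=\int_0^{X^2}\!dy\;\mathrm{Prob}\big(\Lambda^2>y\,\big|\,t=y/X^2\big).$$

As $t\to0$ we have $\Lambda^2\to\tau_{31}^2$, and $\Lambda^2\le\tau_{31}^2+\tau_{32}^2$ for all $t$. The integral therefore converges to $\kappa=\langle\tau_{31}^2\rangle=1/12$. The two marginal tails are

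$$P(\phi')\simeq\frac{\ln|\phi'|}{24\,|\phi'|^3}\quad(N=2,\ n=m),\qquad P(\phi')\simeq\frac{\ln|\phi'|}{12\,|\phi'|^3}\quad(N=3,\ n\ne m).\tag{27}$$

We can now compare transmission and reflection for $\beta=1$. For $N=2$ there is no negative tail in transmission. For $N=3$ the negative tail in transmission exceeds that in reflection by the diverging factor $\ln|\phi'|$. For $N\ge4$ it is larger by the factor $(N-2)/(N-3)$.

## VII. Non-ideal coupling

For $\beta=1,2$ we place in each mode $c$ a frequency-independent barrier with reflection amplitude $\rho_c\in[0,1)$ and transmission probability $T_c=1-\rho_c^2$. With diagonal matrices $\rho$ and $T$, the scattering matrix is [7,15]

$$S=\rho+T^{1/2}S_0(1+\rho S_0)^{-1}T^{1/2},\tag{28}$$

where $S_0$ obeys Eq. (3). Define the invertible matrix

$$L=(1+\rho S_0)^{-1}T^{1/2}=T^{-1/2}(1-\rho S).$$

It satisfies $S_0L=T^{-1/2}(S-\rho)$. Differentiation of Eq. (28) gives

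$$-iS^\dagger S'=L^\dagger U^\dagger\tau UL.$$

The second of Eqs. (4) therefore remains valid with

$$u=ULe_m,\qquad v^*=ULS^\dagger e_n,\tag{29}$$

where $e_c$ is a basis vector. For $\beta=1$ we also have $v=ULe_n$, because $U^*=US_0^{-1}$ and $S^*=S^\dagger$. In particular, $v=u$ in reflection.

### Distribution at given scattering matrix

In case (i) the argument of Sec. IV did not require $u$ and $v$ to be normalized. With $A=L^\dagger L$ it gives

$$\phi'\doteq\frac1\gamma\left[\mathrm{Re}\,\frac{(SA)_{nm}}{S_{nm}}+\eta\sqrt{\frac{A_{mm}(SAS^\dagger)_{nn}-|(SA)_{nm}|^2}{I}}\right].\tag{30}$$

This is the exact distribution of $\phi'$ at given $S$, for arbitrary barriers. The variables $\gamma$ and $\eta$ still have the densities (10) and (11). The barriers enter only through the static quantity $A=(1-S^\dagger\rho)T^{-1}(1-\rho S)$.

### Occurrence of negative delays

In Eq. (30), $\eta$ is unbounded. Its coefficient vanishes only if $Le_m$ is parallel to $LS^\dagger e_n$, which means $I=1$. Hence $P_->0$ in case (i) for all $N\ge2$.

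In case (ii), the vectors $u,u^*,v$ are the images of $e_m,S^\dagger e_m,e_n$ under $UL$. For $N\ge3$ they are linearly independent unless $S_{mc}=0$ for all $c\ne m,n$, an event of probability zero. There is then a real vector $x_0$ with $x_0\cdot u=0$ and $x_0\cdot v\ne0$. Also, $x_1\cdot u$ takes every complex value as $x_1$ runs over the real vectors.

Choose $\tau=xx^{\rm T}$ with $x=x_0+\epsilon x_1$. Equation (4) gives

$$\sqrt I\,\phi'=\epsilon\,\mathrm{Re}\big[e^{-i\phi}(x_1\cdot u)(x_0\cdot v)\big]+O(\epsilon^2),$$

which is negative for suitable $x_1$ and small $\epsilon$. By continuity, $\phi'<0$ on an open set of positive definite $\tau$. This set has nonzero probability by Eq. (2).

For $N=2$ in case (ii), unitarity and symmetry give $S_{12}^2=-I\det S$, so that $\phi'=\frac12\mathrm{tr}(-iS^\dagger S')>0$. For $N=1$, $\phi'$ is the Wigner–Smith delay time itself. We conclude that, whatever the barriers, negative delays are absent *if and only if* $N=1$, or $N=2$ with $\beta=1$ and $n\ne m$.

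### Two imperfect antennas

Suppose that $n\ne m$ and that only these two modes have barriers. Equation (28) then reduces to a relation between $2\times2$ blocks, with off-diagonal element

$$S_{nm}=\sqrt{T_nT_m}\,\frac{(S_0)_{nm}}{\det(1+\rho S_0)}.\tag{31}$$

The delay time differs from its ideal value by $-\mathrm{Im}\,\mathrm{tr}\,[(1+\rho S_0)^{-1}\rho S_0']$. The magnitude of this difference is at most $\mathrm{tr}\,\tau$ times a constant that depends only on the barriers. It obeys the bound (25), which is $o(X^{-2})$ for $\beta N>2$. The transmission tails in Eqs. (26) and (27), including their coefficients, are therefore independent of $T_n$ and $T_m$.

## VIII. Analytical check

We compare our results with the two limits solved in Ref. [4].

For $N=2$ that work writes $\phi'=\tau_++\alpha\tau_-$, where $\tau_\pm$ are half the sum and half the difference of the eigenvalues of $\tau$. The ratio $h=|\tau_-|/\tau_+$ has density $\propto h^\beta(1-h^2)^\beta$. The distribution of $\alpha$ is even, so $P_-=\mathrm{Prob}(\alpha h>1)$.

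For $\beta=2$, Ref. [4] gives $P(I,\alpha)=\frac12\sqrt I$ in the region $I\alpha^2<1$. This implies $\mathrm{Prob}(\alpha>1/h)=h^2/6$. Since $\langle h^2\rangle=\frac13$, we obtain $P_-=1/18$.

For reflection with $\beta=1$, the result of Ref. [4] is equivalent to $\alpha=I^{-1/2}\cos\psi$, with a uniform angle $\psi$ and $P(I)=\frac12(1-I)^{-1/2}$. The variable $z=h\cos\psi$ has density $(8/3\pi)(1-z^2)^{3/2}$, and

$$P_-=\mathrm{Prob}(z>\sqrt I)=\frac8{3\pi}\int_0^1dz\,(1-z^2)^{3/2}\big(1-\sqrt{1-z^2}\big)=\frac12-\frac{64}{45\pi}.$$

Both values agree with Eq. (18), which was derived without a parametrization of the unitary group.

For $N\to\infty$, the variables $\gamma/N$, $B$, $F$, and $t$ all tend to unity. At fixed $NI$ and $N\phi'$, Eq. (14) becomes

$$P(I,\phi')\propto\sqrt I\,\exp\big\{-\tfrac12\beta NI\,[1+(N\phi'-1)^2]\big\}.$$

Equation (21) takes the same form with $\frac12\beta$ replaced by $1$. These are the large-$N$ distributions of Ref. [4], including the factor of two from coherent backscattering.

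## IX. Conclusion

We have determined the joint statistics of intensity and single-mode delay time of an ideally coupled chaotic cavity for every number of modes, in all three Wigner–Dyson ensembles. At finite $N$ the delay time follows the diffusive distribution with a random center and width, whose statistics we have given explicitly. The positivity of the transmission delay found in Ref. [4] survives arbitrary barriers, but is lost as soon as a third mode is opened. For ideal coupling, large negative delays then become more likely in transmission than in reflection. The transmission tails do not depend on the matching of the two antennas, which should make them convenient to measure.

For transmission with time-reversal symmetry, we have a fixed-dimensional integral for $P_-$ but no closed form like Eq. (18). For general barriers, the average of Eq. (30) over $S$ has not been carried out. Uniform absorption and partially broken time-reversal symmetry are not treated here.

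## References

[1] P. Sebbah, O. Legrand, and A. Z. Genack, Phys. Rev. E **59**, 2406 (1999).

[2] A. Z. Genack, P. Sebbah, M. Stoytchev, and B. A. van Tiggelen, Phys. Rev. Lett. **82**, 715 (1999).

[3] B. A. van Tiggelen, P. Sebbah, M. Stoytchev, and A. Z. Genack, Phys. Rev. E **59**, 7166 (1999).

[4] K. J. H. van Bemmel, H. Schomerus, and C. W. J. Beenakker, arXiv:cond-mat/0009039.

[5] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997); Waves Random Media **9**, 91 (1999), Sec. IV.

[6] D. V. Savin, Y. V. Fyodorov, and H.-J. Sommers, Phys. Rev. E **63**, 035202(R) (2001).

[7] A. Grabsch, D. V. Savin, and C. Texier, J. Phys. A **51**, 404001 (2018).

[8] A. Grabsch, J. Phys. A **53**, 025202 (2020).

[9] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[10] N. Shaibe, J. M. Erb, and S. M. Anlage, arXiv:2408.05343.

[11] L. Chen, S. M. Anlage, and Y. V. Fyodorov, Phys. Rev. Lett. **127**, 204101 (2021).

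[12] R. J. Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, New York, 1982), Sec. 3.2; J. M. Dickey, Ann. Math. Statist. **38**, 511 (1967).

[13] P. Pereyra and P. A. Mello, J. Phys. A **16**, 237 (1983).

[14] H. Schomerus, K. J. H. van Bemmel, and C. W. J. Beenakker, Phys. Rev. E **63**, 026605 (2001).

[15] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).
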